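\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{stated}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb CP}
\newcommand{\I}{\mathcal I^U}
\newcommand{\E}{\mathcal E^U}
\newcommand{\M}{\mathcal M^U}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Dualization invariance in the integral complex bordism ring}
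\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder determined, after inverting $2$, the quotient of the complex bordism ring by the ideal of all differences $\PP(E)-\PP(E^\ast)$. We determine it over the integers. A bordism class lies in this ideal if and only if its elliptic genus $\psi$ vanishes and all its Chern numbers are even. We compute the integral image of $\psi$ and give explicit generators and relations for the quotient. This ring is not finitely generated, and its torsion has exponent $2$. We also determine, for all integers $a,b,c$, the ideal generated by the classes $a\PP(E)+b\PP(E^\ast)+cB\times\CP^k$.
\end{abstract}

\maketitle

\section{Introduction}

The kernel of an elliptic genus often has geometric generators, provided that one disregards the prime $2$. For Ochanine's genus these are projective bundles with fibers of odd complex dimension \cite{Oc}, and for the Krichever--H\"ohn genus they are given by flops, as Totaro showed \cite{To}. This paper is about a third example, due to Schreieder \cite{Sch}.

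Let $\I\subset\Omega^U_\ast$ be the ideal generated by all $\PP(E)-\PP(E^\ast)$, where $E$ is a complex vector bundle on a closed stably almost complex manifold. Let $\psi:\Omega^U_\ast\to\Q[q_1,q_2,q_3,q_4]$ be the genus with logarithm
\[
\int_0^y\frac{dt}{\sqrt{1+q_1t+q_2t^2+q_3t^3+q_4t^4}}\ .
\]
Schreieder's main theorem \cite[Theorem 4.1]{Sch} says that $\psi$ vanishes on $\I$ and induces an isomorphism
\begin{equation}\label{eq:sch}
(\Omega^U_\ast/\I)\otimes\Z[1/2]\cong\Z[1/2][q_1,q_2,q_3,q_4]\ .
\end{equation}

Over the integers there is a second obstruction to lying in $\I$. The manifolds $\PP(E)$ and $\PP(E^\ast)$ are diffeomorphic, so they have the same Stiefel--Whitney numbers. Hence $\I$ is contained in the ideal $\E$ of classes all of whose Chern numbers are even, which is the kernel of the map to unoriented bordism. Our main result says that there are no further obstructions.

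\begin{stated}{thm:main}
In $\Omega^U_\ast$ we have $\I=\ker(\psi)\cap\E$.
\end{stated}

To describe the quotient we also need the image of $\psi$. Define $r_1,\dots,r_4$ by
\begin{equation}\label{eq:r}
1+q_1t+q_2t^2+q_3t^3+q_4t^4=(1+r_1t+r_2t^2)^2+4r_3t^3+4r_4t^4\ ,
\end{equation}
and put $S=\Z[r_1,r_2,r_3,r_4]$. Then $r_i$ has degree $2i$, and $S[1/2]$ is the right hand side of \eqref{eq:sch}. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. By a \emph{monomial} in $S$ we mean an element $2^{e_0}r_1^{e_1}r_2^{e_2}r_3^{e_3}r_4^{e_4}$ with all $e_i\geq0$, and we call
\[
e_0+e_1+2e_3-\alpha(e_3+e_4)
\]
its \emph{weight}. Let $A_w\subset S$ be the subgroup spanned by the monomials of weight at least $w$.

\begin{stated}{thm:image}
We have $\psi(\Omega^U_\ast)=A_0$ and $\psi(\E)=A_1$.
\end{stated}

Thus $\Omega^U_\ast/\I$ is the fiber product of $A_0$ and $\Omega^U_\ast/\E$ over $A_0/A_1$. It has the following presentation.

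\begin{stated}{thm:pres}
Put $z_1=2$. There are polynomial generators $z_n\in\Omega^U_{2n-2}$, $n\geq2$, of $\Omega^U_\ast$ such that $\I$ is generated by the elements
\begin{align}
&z_uz_n\qquad\text{with }\alpha(n)\geq3\ ,\tag{R1}\\
&z_uz_{u'+v}-z_{u'}z_{u+v}\ ,\tag{R2}\\
&z_{u''}\left(z_{u+v}z_{u'+v}-z_uz_{u'+2v}\right)\ ,\tag{R3}
\end{align}
where $u,u',u''\in\{1,2,4,\dots\}$ and $v\in\{4,8,16,\dots\}$.
\end{stated}

In contrast to \eqref{eq:sch}, the integral quotient needs a generator in every positive even degree. Its torsion has exponent $2$ and first appears in degree $12$. We compute it in all degrees in Corollary \ref{cor:structure}.

Schreieder placed \eqref{eq:sch} in a family of problems. Let $\I_{(a,b,c)}$ be the ideal generated by all $a\PP(E)+b\PP(E^\ast)+cB\times\CP^k$, where $E\to B$ has rank $k+1$. For $a+b+c=0$ he determined this ideal after inverting $2a$ if $c=0$, and after inverting $c$ otherwise \cite[Theorem 7.1]{Sch}. We remove these localizations as well. Let $\M\subset\Omega^U_\ast$ be the kernel of the $\chi_y$-genus, regarded as a homomorphism of graded rings.

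\begin{stated}{thm:abc}
For all integers $a,b,c$ we have
\[
\I_{(a,b,c)}=(a+b+c)\cdot\Omega^U_\ast+\gcd(a,b)\cdot\I+(a+b)\cdot\M\ .
\]
\end{stated}

As a by-product, Remark \ref{rem:CY} gives a counterexample to the conjecture on fiber bundles over Calabi--Yau $3$-folds that is suggested in the introduction of \cite{Sch}.

The later work on $\psi$ that we know of has rational coefficients. Bakuradze \cite{Ba} related $\psi$ to the Krichever--H\"ohn genus by an isomorphism of formal group laws, and Bakuradze and Vershinin \cite{BV} deduced an addition theorem. Integral coefficient rings of other formal group laws of elliptic type were described by Buchstaber and Ustinov \cite{BU}. Setting $r_1=r_3=0$ in Theorem \ref{thm:image} gives the ring $\Z[r_2,2r_4,2r_4^2,2r_4^4,\dots]$, the known image of Ochanine's genus \cite{CCLOS}.

Our proofs use Schreieder's results at odd primes, and our test bundles are those of \cite[Section 2.3]{Sch}. At the prime $2$ his method of comparing Thom--Milnor numbers cannot suffice, because $\I$ contains no polynomial generator of $\Omega^U_\ast$. Instead we use Quillen's residue formula to compute the quadratic and cubic leading terms of elements of $\I$.

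\medskip
\paragraph{\textbf{Outline}}
In section \ref{sec:fgl} we construct three power series with coefficients in $\I$. We use them in section \ref{sec:image} to find the image of $\psi$ and in section \ref{sec:main} to prove the main theorem. Section \ref{sec:pres} contains the presentation of the quotient, and section \ref{sec:abc} treats the ideals $\I_{(a,b,c)}$.

\medskip
\paragraph{\textbf{Conventions}}
We write $L=\Omega^U_\ast$. The letters $u,u',u''$ always denote powers of $2$, including $1$, and $v,v'$ denote powers of $2$ which are at least $4$. Congruences between series are meant coefficientwise. For a Laurent series $\phi$ in $t$, we write $[\phi]_+$ for the sum of its terms with strictly positive exponent of $t$. A subscript $(2)$ denotes localization at the prime $2$. Numbered statements of \cite{Sch} refer to the arXiv version.

\section{Projectivizations and the formal group law}\label{sec:fgl}

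\subsection{The complex bordism ring at the prime 2}

Let $F(t,s)\in L[[t,s]]$ be the formal group law of complex bordism and $\bar s$ the formal inverse of $s$. Put $\omega(t)=\partial_sF(t,0)$. The logarithm of $F$ has derivative $1/\omega(t)=\sum_{k\geq0}\CP^kt^k$. By the theorems of Lazard \cite{La} and Quillen \cite{Qu}, the coefficients of $F$ generate $L$, and there are polynomial generators $y_n\in L_{2n-2}$, $n\geq2$, with
\begin{equation}\label{eq:lazard}
F(t,s)\equiv t+s+\sum_{n\geq2}y_n\frac{(t+s)^n-t^n-s^n}{\gamma_n}
\end{equation}
modulo decomposables. Here $\gamma_n=p$ if $n$ is a power of a prime $p$, and $\gamma_n=1$ otherwise. The Thom--Milnor number of $y_n$ is $\pm\gamma_n$.

Put $y_1=2$ and $\m=(y_1,y_2,\dots)$. Then
\[
\gr L:=\bigoplus_{N\geq0}\m^N/\m^{N+1}=\F_2[Z_1,Z_2,Z_3,\dots]\ ,
\]
where the class $Z_n$ of $y_n$ is the only nonzero element of $\m/\m^2$ in degree $2n-2$. For an ideal $\mathfrak a\subset L$, let $\gr\mathfrak a\subset\gr L$ be the ideal whose $N$-th component is the image of $\mathfrak a\cap\m^N$.

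Since $F(\bar s,s)=0$, we can write $F=(t-\bar s)U$ with a power series $U(t,s)$ of constant term $1$. We define
\begin{gather*}
d(s)=s-\bar s=\sum_{j\geq1}d_js^j\ ,\qquad
G(t,s)=\frac{t-s}{U(t,s)}=\frac{(t-s)(t-\bar s)}{F(t,s)}\ ,\\
\xi(t,s)=[t^{-2}G(t,s)]_+\ ,\qquad
\theta(t,s)=\frac{G(t,\bar s)-G(t,s)}{\omega(t)}\ ,\qquad
W(t)=t^{-2}\omega(t)\ .
\end{gather*}
All coefficients of these series are homogeneous. From $G(0,s)=\bar s$ we get $\theta(0,s)=d(s)$.

For $i,j\geq1$ let $\epsilon(i,j)\in\F_2$ be the parity of $\binom{i+j}{i}/\gamma_{i+j}$. By Kummer's theorem, $\epsilon(i,j)=1$ if and only if either $i$ and $j$ have no binary digit $1$ in common, or $i=j$ is a power of $2$.

\begin{lemma}\label{lem:linear}
The series $d$, $\theta$ and $\xi$ have coefficients in $\m$, and modulo $\m^2$ we have
\[
\theta(t,s)\equiv d(s)\equiv\sum_uZ_us^u\ ,\qquad
\xi(t,s)\equiv\sum_{i\geq3,\ j\geq1}\epsilon(i,j)Z_{i+j}t^{i-2}s^j\ .
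\]
\end{lemma}

\begin{proof}
We compute in $L/\m^2$, where the ideal $\m/\m^2$ is killed by $\m$, and in particular by $2$. By \eqref{eq:lazard} we have $F\equiv t+s+\Phi(t,s)$ with $\Phi=\sum\epsilon(i,j)Z_{i+j}t^is^j$. The equation $F(\bar s,s)=0$ and the symmetry of $\Phi$ give
\[
s+\bar s\equiv\Phi(s,s)=\sum_uZ_{2u}s^{2u}\ .
\]
This proves the formula for $d=2s-(s+\bar s)$. The series $U-1$ has coefficients in $\m$, and $(t-\bar s)(U-1)=F-t+\bar s\equiv\Phi(t,s)+\Phi(s,s)$. Hence
\[
G\equiv(t-s)-(t-s)(U-1)\equiv t-s+\Phi(t,s)+\Phi(s,s)\ .
\]
This gives the formula for $\xi$. It also gives $G(t,\bar s)-G(t,s)\equiv d(s)$, and so $\theta\equiv d$, because $\omega\equiv1$ modulo $\m$.
\end{proof}

The structure of $\E$ is classical, see \cite{Mi}. We need it in the following form.

\begin{lemma}\label{lem:E}
The ideal $\E$ contains all $d_j$ and is generated by the $d_u$. Moreover, $\gr\E=(Z_1,Z_2,Z_4,\dots)$, and $L/\E$ is the polynomial ring over $\F_2$ on the $y_n$ with $\alpha(n)\geq2$.
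\end{lemma}

\begin{proof}
The normal Chern numbers embed $L$ in $\Z[b_1,b_2,\dots]$, and $\E$ is the kernel of $L\to\F_2[b_1,b_2,\dots]$. Over $\Z[b_1,b_2,\dots]$ the law $F$ has the exponential $f(x)=x+\sum b_ix^{i+1}$. Hence $\bar s=f(-f^{-1}(s))\equiv s$ modulo $2$, that is, $d_j\in\E$.

We have $d_1=2$. By Lemma \ref{lem:linear}, the $d_u$ with $u\geq2$ and the $y_n$ with $\alpha(n)\geq2$ are polynomial generators of $L_{(2)}$. These $y_n$ have odd Thom--Milnor numbers, so they remain algebraically independent in $\F_2[b_1,b_2,\dots]$. All assertions follow.
\end{proof}

\subsection{A generating function for projectivizations}

For $j=(j_1,\dots,j_k)$ and $n\geq0$ consider the bundle
\[
E_{j,n}=\pi_1^\ast\mathcal O(1)\oplus\dots\oplus\pi_k^\ast\mathcal O(1)\oplus\underline{\mathbb C}^n
\quad\text{over}\quad\CP^{j_1}\times\dots\times\CP^{j_k}\ .
\]
We work in $L((t))[[s_1,\dots,s_k]]$, where $F(t,s_i)$ is invertible. The next lemma is a case of Quillen's residue formula \cite{Qu}.

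\begin{lemma}\label{lem:quillen}
We have
\[
\prod_{i=1}^k\omega(s_i)\cdot\sum_j\PP(E_{j,n})s_1^{j_1}\cdots s_k^{j_k}
=\res_t\frac{dt}{\omega(t)\,t^n\prod_iF(t,s_i)}\ .
\]
The same formula holds for the dual bundles if $F(t,s_i)$ is replaced by $F(t,\bar s_i)$, and for the trivial bundles of rank $k+n$ if it is replaced by $t$.
\end{lemma}

\begin{proof}
Let $f$ be the exponential of $F$. The inclusion $L\to L\otimes\Q$ is the genus with characteristic series $Q(x)=x/f(x)$. Let $E\to B$ have Chern roots $x_i$, and let $y=c_1(\mathcal O_{\PP(E)}(1))$. The tangent bundle along the fibers has stable Chern roots $y+x_i$. Integration over the fiber sends $\phi(y)$ to $\res_y\phi(y)\,dy/\prod(y+x_i)$, see \cite[Lemmas 2.1 and 2.2]{Sch}. Therefore
\[
\PP(E)=\int_BQ(TB)\cdot\res_y\frac{dy}{\prod f(y+x_i)}
=\int_BQ(TB)\cdot\res_t\frac{dt}{\omega(t)\prod F(t,f(x_i))}\ ,
\]
where we substituted $t=f(y)$. Finally, for any power series $\phi$, the integral
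\[
\int_{\CP^j}Q(x)^{j+1}\phi(f(x))=\res_x\frac{\phi(f(x))\,dx}{f(x)^{j+1}}
\]
is the coefficient of $s^j$ in $\phi(s)/\omega(s)$.
\end{proof}

\subsection{Three series with coefficients in the ideal}

Let $V$ be the free $L$-module on the bundles $E\to B$ of positive rank, graded by the real dimension of $\PP(E)$. Define $L$-linear maps $D,T:V\to L$ by
\[
D(E)=\PP(E)-\PP(E^\ast)\ ,\qquad T(E)=\PP(E)-B\times\CP^{\operatorname{rk}E-1}\ .
\]
Thus $\I=D(V)$. The map $T$ will only be needed in section \ref{sec:abc}.

Write $\xi_i=\xi(t,s_i)$ and $\theta_i=\theta(t,s_i)$. Consider the linear polynomial
\[
\lambda_i(X)=(1-s_it^{-1})(1-\bar s_it^{-1})\,X-\left(t^{-2}G(t,s_i)-\xi_i\right)\ ,
\]
whose two coefficients lie in $L[t^{-1}][[s_i]]$. By the definitions of $G$ and $\theta$,
\[
\lambda_i\big(1/F(t,s_i)\big)=\xi_i\ ,\qquad
\lambda_i\big(1/F(t,\bar s_i)\big)=\xi_i+W\theta_i\ .
\]
For $k=1,2,3$ we put
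\[
\Delta_k=\left[\frac{\prod_{i=1}^k(\xi_i+W\theta_i)-\prod_{i=1}^k\xi_i}{W}\right]_+,\qquad
\Theta_k=\left[\frac{\prod_{i=1}^k\lambda_i(t^{-1})-\prod_{i=1}^k\xi_i}{W}\right]_+.
\]
Explicitly, with sums over the three cyclic permutations of the indices,
\begin{align}
\Delta_1&=\theta_1-d(s_1)\ ,\label{eq:D1}\\
\Delta_2&=\left[\theta_1\xi_2+\theta_2\xi_1+W\theta_1\theta_2\right]_+\ ,\label{eq:D2}\\
\Delta_3&=\Big[\sum\theta_1\xi_2\xi_3+W\sum\theta_1\theta_2\xi_3+W^2\theta_1\theta_2\theta_3\Big]_+\ .\label{eq:D3}
\end{align}

\begin{lemma}\label{lem:Delta}
For every coefficient of $\Delta_k$ there is a homogeneous $x\in V$ such that this coefficient is $D(x)$ and the corresponding coefficient of $\Theta_k$ is $T(x)$. In particular, $\Delta_k$ has coefficients in $\I$.
\end{lemma}

\begin{proof}
The residue in Lemma \ref{lem:quillen} is the coefficient of $t^{n+1}$ in $W^{-1}\prod_iF(t,s_i)^{-1}$. Expand $\prod_i\lambda_i(X_i)$ as a linear combination of products of distinct $X_i$. The coefficients of this combination involve no positive powers of $t$. Hence, for $X_i=1/F(t,s_i)$, each coefficient of $[W^{-1}\prod_i\lambda_i(X_i)]_+$ is a finite $L$-linear combination of classes $\PP(E_{j,n})$. The substitutions $X_i=1/F(t,\bar s_i)$ and $X_i=1/t$ give the same linear combination for the dual bundles and for the trivial bundles, respectively. Taking differences proves the lemma.
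\end{proof}

\section{The integral image of the $\psi$-genus}\label{sec:image}

In this section we prove the following result.

\begin{theorem}\label{thm:image}
We have $\psi(L)=A_0$ and $\psi(\E)=A_1$.
\end{theorem}

Since $\alpha$ is subadditive, we have $A_wA_{w'}\subset A_{w+w'}$. So $A_0$ is a ring and $A_1$ is an ideal in it.

\subsection{The formal group law of $\psi$}

In this subsection we apply $\psi$ to the series of section \ref{sec:fgl} without changing their names. Then $\omega(t)^2$ is the polynomial \eqref{eq:r}, so that
\[
W^2=P^2+4\beta\ ,\qquad\text{where}\quad P(t)=t^{-2}+r_1t^{-1}+r_2\ ,\quad\beta(t)=r_3t^{-1}+r_4\ .
\]
The roots of $X^2-PX-\beta$ are $\eta=(P-W)/2$ and $\eta^\ast=(P+W)/2$. Expanding the square root gives
\begin{equation}\label{eq:eta}
\eta=\sum_{n\geq1}(-1)^nC_{n-1}\beta^nP^{1-2n}\ \in\ tS[[t]]\ ,
\end{equation}
where $C_n$ is the $n$-th Catalan number. Recall that $C_{n-1}$ has $2$-adic valuation $\alpha(n)-1$.

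\begin{lemma}\label{lem:formulas}
We have $\xi(t,s)=d(s)\eta(t)$. The series $\sigma(s)=1/s+1/\bar s$ satisfies
\begin{equation}\label{eq:sigma}
\sigma=-r_1-\frac{r_3}{\eta^\ast}=-r_1+r_3\sum_{n\geq1}(-1)^nC_{n-1}\beta^{n-1}P^{1-2n}\ ,
\end{equation}
and $d(s)=2s+\sum_{i\geq1}s^{i+1}\sigma(s)^i$.
\end{lemma}

\begin{proof}
Since $\psi$ vanishes on $\I$, we have $\Delta_1=\Delta_2=0$. By \eqref{eq:D1}, $\theta=d$. Putting $s_1=s_2$ in \eqref{eq:D2} then gives $2d\xi+d^2[W]_+=0$. As $[W]_+=-2\eta$, we obtain $\xi=d\eta$.

The coefficient of $t$ in $G(t,s)$ is
\begin{equation}\label{eq:G1}
G_1(s)=-1-\frac{\bar s}{s}\big(1+\omega(s)\big)=-s\bar s\left(\frac{\sigma}{s}+W(s)\right)\ .
\end{equation}
The equation $\theta=d$ implies $G_1(\bar s)-G_1(s)=r_1d(s)$. Divide this by $s\bar s$ and put $\delta=1/s-1/\bar s$. The result is
\[
W(\bar s)-W(s)=\delta\cdot(\sigma+r_1)=P(s)-P(\bar s)\ .
\]
Hence $\eta^\ast(s)=\eta^\ast(\bar s)$. Subtracting the equations $(\eta^\ast)^2=P\eta^\ast+\beta$ at $s$ and at $\bar s$, we find $\delta\cdot(\sigma+r_1)\eta^\ast+r_3\delta=0$. This proves \eqref{eq:sigma}, because $-1/\eta^\ast=\eta/\beta$. The last formula follows from $\bar s=-s/(1-s\sigma)$.
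\end{proof}

\begin{lemma}\label{lem:inclusion}
We have $\psi(L)\subset A_0$ and $\psi(\E)\subset A_1$.
\end{lemma}

\begin{proof}
The $n$-th summands of \eqref{eq:eta} and \eqref{eq:sigma} are divisible by $2^{\alpha(n)-1}$ and involve only monomials with $e_3+e_4=n$. In \eqref{eq:sigma} we also have $e_3\geq1$. So $\eta$ has coefficients in $A_{-1}$, while $\sigma$ and $d$ have coefficients in $A_1$. It follows that $\bar s$, $\xi=d\eta$ and $\omega=t^2(P-2\eta)$ have coefficients in $A_0$.

Write $G=\bar s+G_1(s)t+G_2(s)t^2+t^2\xi$. The series $G_1$ has coefficients in $A_0$ by \eqref{eq:G1}, and then so does $G_2$, because $G(s,s)=0$. Thus $G$, $U^{-1}=G/(t-s)$, $U$ and $F=(t-\bar s)U$ are all defined over $A_0$. This proves the first inclusion. The second follows from Lemma \ref{lem:E}.
\end{proof}

Let $\n=(2,r_1,r_2,r_3)\subset S$. A monomial has $\n$-adic order $e_0+e_1+e_2+e_3$, and the leading forms of the monomials form an $\F_2$-basis of $\gr S=\bigoplus\n^N/\n^{N+1}$. Every monomial other than $1$ of nonnegative weight lies in $\n$. Hence $\psi(\m)\subset\n$, and $\psi$ induces a homomorphism $\gr\psi:\gr L\to\gr S$.

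For $\alpha(n)\leq2$ we define a monomial $\mu_n$ of degree $2n-2$ and order one by
\[
\mu_1=2\ ,\quad\mu_2=r_1\ ,\quad\mu_3=r_2\ ,\quad\mu_v=r_3r_4^{v/4-1}\ ,\quad\mu_{u+v}=\mu_ur_4^{v/4}\ .
\]
These formulas agree where they overlap.

\begin{lemma}\label{lem:grpsi}
If $\alpha(n)\leq2$, then $\gr\psi(Z_n)$ is the leading form of $\mu_n$.
\end{lemma}

\begin{proof}
The coefficient of $t^2$ in $\omega$ represents $Z_3$ and is mapped to $r_2$. The number $C_{n-1}$ is odd exactly when $n$ is a power of $2$. So \eqref{eq:eta} and Lemma \ref{lem:formulas} give
\[
\eta(t)\equiv\sum_vr_4^{v/4}t^{v-2}\pmod{\n}\ ,\qquad d(s)\equiv\sum_u\mu_us^u\pmod{\n^2}\ .
\]
By Lemma \ref{lem:linear}, the coefficient of $s^u$ in $d$ represents $Z_u$, and that of $t^{v-2}s^u$ in $\xi$ represents $Z_{u+v}$. The claim now follows from $\xi=d\eta$.
\end{proof}

\subsection{Surjectivity}

\begin{lemma}\label{lem:products}
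Every monomial of weight at least $0$ is a product of elements $\mu_n$. If its weight is at least $1$, one of the factors can be taken to be some $\mu_u$.
\end{lemma}

\begin{proof}
Put $N=e_3+e_4$ and $l=\max(e_3,\alpha(N))$. Since $\alpha(N)\leq l\leq N$, we can write $4N$ as a sum of $l$ numbers $v$. Use $e_3$ of them to form factors $\mu_v$. Together with $\mu_1^{e_0}\mu_2^{e_1}$, this gives $e_0+e_1+e_3$ factors of the form $\mu_u$.

The assumption implies $l-e_3\leq e_0+e_1+e_3$, with strict inequality if the weight is at least $1$. So we can assign each of the remaining numbers $v$ to a different factor $\mu_u$, and replace this factor by $\mu_{u+v}$. After multiplication by $\mu_3^{e_2}$ we obtain the given monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Put $H_0=\psi(L)$ and $H_1=\psi(\E)$, and let $w\in\{0,1\}$. We know that $H_w\subset A_w$. The group $A_w\cap\n^N$ is spanned by monomials of weight at least $w$ and order at least $N$. Factor such a monomial by Lemma \ref{lem:products}, and replace each factor $\mu_n$ by $\psi(y_n)$, or by $\psi(d_n)$ if $n$ is a power of $2$. The result lies in $H_w$, and it has the same leading form by Lemma \ref{lem:grpsi}. Hence
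\[
A_w\cap\n^N\subset H_w+A_w\cap\n^{N+1}\ .
\]
In a fixed degree we have $\n^N\subset2A_w$ for large $N$, and so $A_w=H_w+2A_w$. On the other hand, $A_w/H_w$ is a finite $2$-group in each degree by \eqref{eq:sch}. It is therefore zero.
\end{proof}

\begin{remark}\label{rem:CY}
The introduction of \cite{Sch} suggests that $\psi$ might be multiplicative in all fiber bundles over Calabi--Yau $3$-folds with compact connected structure group. Formula \eqref{eq:sigma} shows that it is not. As in \cite[Section 5]{Sch}, let $B$ be the cube of an elliptic curve and $\ell$ a line bundle with $\int_Bc_1(\ell)^3=6$. Let $X$ be the projectivization of $(\ell\boxtimes\mathcal O(1))\oplus\underline{\mathbb C}$ over $B\times\CP^1$. Then $X\to B$ is a bundle of Hirzebruch surfaces with structure group $U(1)$.

Let $f$ be the exponential of $\psi$, let $Q_\psi$ be its characteristic series, and put $x=c_1(\ell\boxtimes\mathcal O(1))$. By \cite[Lemma 4.1]{Sch}, $\psi(X)=\int Q_\psi(T(B\times\CP^1))\,\sigma(f(x))$. The first factor has components in degrees $0$ and $2$ only, and the second is even in $x$. Hence $\psi(X)$ is $\int x^4=24$ times the coefficient of $x^4$ in $\sigma(f(x))$. For $r_1=0$ we have $f=x+r_2x^3/3+\cdots$ and $\sigma=-r_3(s^2-r_2s^4+\cdots)$. So $\psi(X)\equiv8r_2r_3$ modulo $r_1$, whereas $\psi(B)=0$.
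\end{remark}

\section{Dualization invariance with integer coefficients}\label{sec:main}

We now come to the main result. Let $\mathcal I_0\subset\I$ be the ideal generated by the coefficients of $\Delta_2$ and $\Delta_3$.

\begin{theorem}\label{thm:main}
We have $\I=\ker(\psi)\cap\E$. Moreover, $\I_{(2)}=(\mathcal I_0)_{(2)}$.
\end{theorem}

Let $\mathfrak b\subset\gr L$ be the ideal generated by the expressions (R1)--(R3), with $Z_n$ in place of $z_n$. The theorem rests on two propositions, whose proofs occupy subsections \ref{ss:leading} and \ref{ss:complete}.

\begin{proposition}\label{prop:leading}
We have $\mathfrak b\subset\gr\mathcal I_0$.
\end{proposition}

\begin{proposition}\label{prop:complete}
We have $\ker(\gr\psi)\cap\gr\E\subset\mathfrak b$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mathcal J=\ker(\psi)\cap\E$. We saw in the introduction that $\I\subset\mathcal J$. By \eqref{eq:sch}, these ideals agree after inverting $2$. In view of Proposition \ref{prop:leading}, it suffices to prove the following for every homogeneous ideal $\mathfrak a\subset\mathcal J$:
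\begin{equation}\label{eq:criterion}
\mathfrak b\subset\gr\mathfrak a\quad\Longrightarrow\quad\mathfrak a_{(2)}=\mathcal J_{(2)}\ .
\end{equation}
Let $x\in\mathcal J\cap\m^N$. Its class in $\m^N/\m^{N+1}$ lies in $\ker(\gr\psi)\cap\gr\E$, hence in $\gr\mathfrak a$ by Proposition \ref{prop:complete}. Thus $x\in\mathfrak a+\mathcal J\cap\m^{N+1}$. By induction, $\mathcal J\subset\mathfrak a+\m^N$ for all $N$. In degree $2m$ we have $\m^N\subset2^{N-m}L$ for $N\geq m$. So every element of $(\mathcal J/\mathfrak a)_{2m}$ is divisible by all powers of $2$ in the finitely generated group $(L/\mathfrak a)_{2m}$. It therefore has odd order, which proves \eqref{eq:criterion}.
\end{proof}

\subsection{Quadratic and cubic leading terms}\label{ss:leading}

\begin{proof}[Proof of Proposition \ref{prop:leading}]
Let $\hat d_i$ and $\hat\xi_i$ be the series over $\gr L$ given by the right hand sides in Lemma \ref{lem:linear}, with $s=s_i$. We compute in the ring $\gr L/\gr\mathcal I_0$, which has characteristic $2$. Note that $W\equiv t^{-2}$ modulo $\m$.

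The series \eqref{eq:D2} has coefficients in $\m^2$. Modulo $\m^3$ its last term contributes $[t^{-2}\hat d_1\hat d_2]_+=0$. Hence
\begin{equation}\label{eq:minor}
\hat d_1\hat\xi_2=\hat d_2\hat\xi_1\ .
\end{equation}
The coefficient of $t^{v-2}s_1^us_2^{u'}$ in this equation is (R2). Next let $\alpha(n)\geq3$, let $v$ be the largest power of $2$ below $n$, and put $j=n-v$. Then $\epsilon(v,j)=1$, and $j$ is not a power of $2$. So the coefficient of $t^{v-2}s_1^us_2^j$ in \eqref{eq:minor} gives $Z_uZ_n=0$, which is (R1).

The series \eqref{eq:D3} has coefficients in $\m^3$, and modulo $\m^4$ its last term again contributes nothing. By \eqref{eq:minor}, the three terms in each of its two sums become equal. Hence
\begin{equation}\label{eq:cubic}
\hat d_3\cdot\left[\hat\xi_1\hat\xi_2+t^{-2}\hat d_1\hat\xi_2\right]_+=0\ .
\end{equation}
Because of the factor $\hat d_3$ and (R1), we may discard all $Z_n$ with $\alpha(n)\geq3$ inside the bracket. The conditions $\epsilon(i,u)=1$ and $\alpha(i+u)\leq2$ hold together exactly when $i$ is a power of $2$. So the coefficient of $s^u$ in $\hat\xi$ reduces to $\sum_vZ_{u+v}t^{v-2}$. The only way to write $2v$ as a sum of two powers of $2$ is $v+v$. Therefore the coefficient of $t^{2v-4}s_1^us_2^{u'}s_3^{u''}$ in \eqref{eq:cubic} is (R3).
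\end{proof}

\subsection{Completeness of the relations}\label{ss:complete}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
By Lemma \ref{lem:E} and (R1), the space $\gr\E/\mathfrak b$ is spanned by products
\begin{equation}\label{eq:product}
Z_3^{e_2}\cdot Z_{u_0}Z_{u_1+w_1}\cdots Z_{u_k+w_k}\ ,
\end{equation}
where $k\geq0$, the $u_i$ are powers of $2$, and $w_i\in\{0,4,8,16,\dots\}$. Let $e_0$, $e_1$ and $e_3$ count the indices with $u_i=1$, $u_i=2$ and $u_i\geq4$, respectively. Thus $k+1=e_0+e_1+e_3$. Let $M$ be the multiset of all those $u_i$ and $w_i$ which are at least $4$, and let $\Sigma M$ be its sum. Then
\begin{equation}\label{eq:admissible}
e_3\leq|M|\leq e_3+k\ ,
\end{equation}
and every multiset of numbers $v$ that satisfies \eqref{eq:admissible} arises in this way.

By Lemma \ref{lem:grpsi}, $\gr\psi$ sends \eqref{eq:product} to the leading form of the monomial
\[
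2^{e_0}r_1^{e_1}r_2^{e_2}r_3^{e_3}r_4^{\Sigma M/4-e_3}\ .
\]
Distinct monomials have linearly independent leading forms, and $\gr\psi$ vanishes on $\mathfrak b$ by Proposition \ref{prop:leading}. So it suffices to show that, for fixed $e_0,\dots,e_3$, the class of \eqref{eq:product} modulo $\mathfrak b$ depends only on $\Sigma M$.

\smallskip
\emph{Step 1: the class depends only on $M$.}
By (R2) we may exchange $u_0$ with any $u_i$. So we may permute the $u_i$ arbitrarily, and then, by reordering the factors, also the $w_i$. If $u_i$ and $w_i$ are both at least $4$, exchanging them does not change the product. These operations connect any two products with the same $M$.

\smallskip
\emph{Step 2: if $|M|>e_3$, then merging two entries $v,v$ of $M$ into one entry $2v$ does not change the class.}
If $e_3\geq1$, we arrange that $u_1=w_1=v$ and use $Z_{v+v}=Z_{2v+0}$. If $e_3=0$, we arrange that $w_1=w_2=v$ and apply (R3) with $u''=u_0$.

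\smallskip
\emph{Step 3: multisets with the same sum give the same class.}
Let $M\neq M'$ satisfy \eqref{eq:admissible} and $\Sigma M=\Sigma M'$. We may assume $|M|\geq|M'|$. Let $m_v$ and $m'_v$ be the multiplicities of $v$, and put
\[
\kappa_v=\frac1{2v}\sum_{v'\leq v}(m_{v'}-m'_{v'})v'=-\frac1{2v}\sum_{v'>v}(m_{v'}-m'_{v'})v'\ ,\qquad\kappa_2=0\ .
\]
These are integers, and almost all of them vanish. They satisfy
\[
m_v-m'_v=2\kappa_v-\kappa_{v/2}\ ,\qquad\sum_v\kappa_v=|M|-|M'|\geq0\ .
\]
We argue by induction on $\sum|\kappa_v|$, which is zero only if $M=M'$.

Suppose that $|M|>e_3$. Take the smallest $v$ with $\kappa_v>0$. Then $m_v\geq2$. Merging two entries $v$ of $M$ lowers $\kappa_v$ by one and changes no other $\kappa_{v'}$.

Suppose instead that $|M|=e_3$. Then also $|M'|=e_3$. Since $M\neq M'$, we have $e_3\geq2$, and hence $k\geq1$. Take the largest $v$ with $\kappa_v<0$. Then $m_{2v}\geq1$. Splitting an entry $2v$ of $M$ into $v,v$ preserves \eqref{eq:admissible}, raises $\kappa_v$ by one and changes no other $\kappa_{v'}$.

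In both cases the class is unchanged by Step 2, and $\sum|\kappa_v|$ decreases.
\end{proof}

\section{Generators and relations for the quotient}\label{sec:pres}

We now choose generators of $L$ for which the relations of section \ref{sec:main} hold without higher order terms.

\begin{theorem}\label{thm:pres}
Put $z_1=2$. There are polynomial generators $z_n\in L_{2n-2}$, $n\geq2$, such that $\I$ is generated by the elements \textup{(R1)--(R3)}. They can be chosen with $\psi(z_n)=\mu_n$ for $\alpha(n)\leq2$ and $\psi(z_n)=0$ for $\alpha(n)\geq3$.
\end{theorem}

\begin{proof}
Let $n\geq2$. If $\alpha(n)\leq2$, Theorem \ref{thm:image} provides $z_n$ with $\psi(z_n)=\mu_n$. The monomials $\mu_u$ have weight one, so we can take $z_u\in\E$. Since $\mu_n\notin\n^2$, we have $z_n\notin\m^2$. Thus $z_n\equiv\nu_ny_n$ modulo decomposables, with $\nu_n$ odd.

If $\alpha(n)\geq3$, then $\psi(y_n)$ is a polynomial in the $\mu_i$ with $i<n$, by Lemma \ref{lem:products}. Subtracting the same polynomial in the $z_i$ from $y_n$, we obtain $z_n$ with $\psi(z_n)=0$ and $\nu_n=1$.

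For every such choice, the elements (R1)--(R3) lie in $\ker(\psi)\cap\E=\I$. Among them are
\begin{equation}\label{eq:special}
z_1z_n\ \ (\alpha(n)\geq3)\ ,\qquad z_1z_{u+v}-z_uz_{1+v}\ \ (u\geq2)\ ,\qquad z_1(z_{1+v}^2-z_1z_{1+2v})\ .
\end{equation}
For each $n\geq6$, one of these equals $2z_n$ or $-4z_n$ modulo decomposables.

We next arrange that $\nu_n=\pm1$ for all $n$. By \eqref{eq:sch} and a comparison of ranks, $\psi$ is injective in degrees at most $8$. By Lemma \ref{lem:products}, the elements $z_2,\dots,z_5$ therefore generate $L$ in these degrees, so $\nu_n=\pm1$ for $n\leq5$. For $n\geq6$, consider the image of $\I$ in the group $\Z y_n$ of indecomposables. It contains $4\nu_ny_n$ by \eqref{eq:special}, and it contains $2^iy_n$ for some $i$ by \eqref{eq:sch}. Hence it contains $4y_n$. Adding an element of $\I$ to $z_n$, we can thus achieve $\nu_n=\pm1$ without affecting the other requirements. The $z_n$ are then polynomial generators.

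Let $\mathfrak a\subset\I$ be the ideal generated by (R1)--(R3). Since $z_n$ represents $Z_n$, we have $\mathfrak a_{(2)}=\I_{(2)}$ by \eqref{eq:criterion}. By \eqref{eq:special}, the ring $(L/\mathfrak a)[1/2]$ is generated by $z_2,\dots,z_5$. Their images $r_1,r_2,r_3,2r_4$ under $\psi$ are algebraically independent, so $\mathfrak a[1/2]=\I[1/2]$. Hence $\mathfrak a=\I$.
\end{proof}

\begin{corollary}\label{cor:structure}
Let $R=\Omega^U_\ast/\I$.
\begin{enumerate}
\item The group of indecomposables of $R$ in degree $2m$ is $\Z$ for $1\leq m\leq4$, is $\Z/4$ for $m=8,16,32,\dots$, and is $\Z/2$ for all other $m\geq5$.
\item The torsion subgroup of $R_{2m}$ is detected by Stiefel--Whitney numbers and is isomorphic to $(\Z/2)^{p_m-\tau_m}$. Here $p_m$ is the number of partitions of $m$ with no part of the form $2^i-1$, and $\tau_m$ is the number of monomials of weight $0$ and degree $2m$.
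\item A genus with values in an integral domain vanishes on $\I$ if and only if it factors through $\psi:\Omega^U_\ast\to A_0$ or depends only on Stiefel--Whitney numbers.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), reduce (R1)--(R3) modulo decomposables. Up to sign, the nonzero results are $2z_n$ with $\alpha(n)\geq3$, $2z_{u+v}$ with $u\geq2$, and $4z_{u+2v}$.

For (2), note that the torsion subgroup is $\ker(\psi)/\I$ by \eqref{eq:sch}. Theorems \ref{thm:main} and \ref{thm:image} identify it with the kernel of the surjection $L/\E\to A_0/A_1$. In degree $2m$, these $\F_2$-vector spaces have dimensions $p_m$ and $\tau_m$.

For (3), a prime ideal that contains $\ker(\psi)\cap\E$ contains one of the two ideals.
\end{proof}

For example, there is no torsion for $m\leq5$, and for $m=6,\dots,12$ the numbers $p_m-\tau_m$ are $1,0,2,1,5,2,8$.

\section{Linear combinations of $\PP(E)$, $\PP(E^\ast)$ and $B\times\CP^k$}\label{sec:abc}

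In this section we extend Theorem \ref{thm:main} to the whole family of ideals $\I_{(a,b,c)}$.

\begin{theorem}\label{thm:abc}
For all integers $a,b,c$ we have
\[
\I_{(a,b,c)}=(a+b+c)\cdot L+\gcd(a,b)\cdot\I+(a+b)\cdot\M\ .
\]
\end{theorem}

We use the following results of Schreieder \cite[Theorem 7.1 and Corollary 7.1]{Sch}. We have $\M=T(V)$, and $L/\M$ is the polynomial ring over $\Z$ on $\CP^1$ and $\CP^2$. For $a+b\neq0$, the ideals $\I_{(a,b,-a-b)}$ and $\M$ agree after inverting $a+b$.

In particular $\I\subset\M$, and $\M$ is generated by suitable polynomial generators of $L$ in the degrees $2m\geq6$. So any homogeneous elements of $\M\setminus\m^2$, one in each of these degrees, generate $\M_{(2)}$.

\begin{lemma}\label{lem:x}
For every $m\geq3$ there is $x\in V$ of degree $2m$ with $T(x)\notin\m^2$ and $D(x)\in\m\cdot\I$.
\end{lemma}

\begin{proof}
\emph{Let $m$ be even.} We take for $x$ the bundle $\mathcal O(1)\oplus\underline{\mathbb C}^2$ over $\CP^{m-2}$. By \cite[Lemma 2.3]{Sch}, $T(x)$ has the odd Thom--Milnor number $m+1$, so $T(x)\notin\m^2$. By Lemma \ref{lem:quillen}, the series
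\[
\frac{\phi(s)-\phi(\bar s)}{\omega(s)}\ ,\qquad\text{where}\quad\phi(s)=\res_t\frac{dt}{\omega(t)\,t^2F(t,s)}\ ,
\]
has coefficients in $\I$, and $D(x)$ is one of them. We can write $\phi(s)-\phi(\bar s)=d(s)\phi_1(s)$ with $\phi_1\in L[[s]]$ and $\phi_1\equiv\phi'$ modulo $d(s)$. Since $\psi$ takes values in a domain and does not kill $d$, it kills $\phi_1$. The identity $\omega(s)\partial_sF=\omega(t)\partial_tF$ gives
\[
\omega(s)\phi'(s)=\res_t\,t^{-2}\partial_t(1/F)\,dt=2\res_t\frac{dt}{t^3F}\ .
\]
So $\phi_1$ also has coefficients in $\E$, by Lemma \ref{lem:E}. By Theorem \ref{thm:main} it has coefficients in $\I$. As $d$ has coefficients in $\m$, we get $D(x)\in\m\cdot\I$.

\smallskip
\emph{Let $m$ be odd.} We first show that for $k=2,3$ every coefficient of $\Theta_k$ of degree $2m$ lies in $\m^2$. The product $\prod\xi_i$ has coefficients in $\m^2$. Each $\lambda_i(t^{-1})$ is a polynomial in $t^{-1}$ which is congruent to $s_it^{-2}+s_i^2t^{-3}$ modulo $\m$. So the coefficients of $t^0$ and $t^{-1}$ in $\Lambda=\prod\lambda_i(t^{-1})$ vanish modulo $\m^2$. Now consider
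\[
[\Lambda/W]_+=\sum_{j\geq0}\CP^j\cdot[t^{j+2}\Lambda]_+\ .
\]
We have just seen that the summand $j=0$ has coefficients in $\m^2$. In degree $2m$, the other summands contribute decomposables and multiples of $\CP^m$. Finally, $\CP^m\in\m^2$, because its Thom--Milnor number $m+1$ is an even multiple of $\gamma_{m+1}$.

Choose $x_0\in V$ of degree $2m$ with $T(x_0)\notin\m^2$. By Theorem \ref{thm:main}, after replacing $x_0$ by an odd multiple, we have $D(x_0)\in\mathcal I_0$. So $D(x_0)=\sum l_iD(x_i)$, where the $l_i\in L$ are homogeneous and the $x_i$ belong to coefficients of $\Delta_2$ or $\Delta_3$ as in Lemma \ref{lem:Delta}. Each $l_iT(x_i)$ lies in $\m^2$. This follows from $T(x_i)\in\m$ if $l_i$ has positive degree, and from the previous paragraph otherwise. Hence $x=x_0-\sum l_ix_i$ satisfies $T(x)\notin\m^2$ and $D(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abc}]
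A line bundle over a point shows that $a+b+c\in\I_{(a,b,c)}$. Put $n=a+b$, and let $\mathcal K=\I_{(a,b,-n)}$ be the ideal generated by the elements
\begin{equation}\label{eq:K}
aT(E)+bT(E^\ast)=nT(E)-bD(E)\ .
\end{equation}
It remains to show that $\mathcal K=\gcd(a,b)\I+n\M$. This is clear for $n=0$. Both sides scale with $(a,b)$, so we may assume that $n\neq0$ and that $a$ and $b$ are coprime.

By \eqref{eq:K} we have $\mathcal K\subset\I+n\M$. For the converse it is enough to prove $n\M\subset\mathcal K$. Indeed, $\mathcal K$ then contains $b\I$ and $n\I$, hence $\I$. We check the inclusion $n\M\subset\mathcal K$ after localizing at each prime $p$.

If $p\nmid n$, it is Schreieder's result quoted above.

If $p\mid n$ is odd, then $a-b\equiv2a$ is a unit modulo $p$. The inclusion follows from
\[
(a-b)\,nT(E)=a\big(aT(E)+bT(E^\ast)\big)-b\big(aT(E^\ast)+bT(E)\big)\in\mathcal K\ .
\]

If $p=2$ divides $n$, then $b$ is a unit. The elements $T(x)$ of Lemma \ref{lem:x} generate $\M_{(2)}$, so \eqref{eq:K} gives $n\M\subset\mathcal K+\m\I$ at the prime $2$. Using \eqref{eq:K} once more, we obtain $\I\subset\mathcal K+\m\I$. Nakayama's lemma, applied degree by degree, yields $\I_{(2)}\subset\mathcal K_{(2)}$. Therefore $n\M_{(2)}\subset\mathcal K_{(2)}$.
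\end{proof}

\end{document}
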